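\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem{Rem}{Remark}
\newtheorem{Exa}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\ii}{\mathbf i}
\newcommand{\jj}{\mathbf j}
\newcommand{\kk}{\mathbf k}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\II}{\operatorname{II}}

\begin{document}

\title[A degree formula for equivariant tori]{A degree formula for equivariant constrained Willmore tori in the $3$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Heller's theorem that equivariant constrained Willmore tori in the $3$-sphere have spectral genus at most $3$, and of her classification by this genus. The proof uses polynomial intertwiners between the Dirac operators of the torus at the spectral parameters $a$ and $-a$. If these have minimal generators of degrees $d_1\le d_2$, then the arithmetic spectral genus is $d_1+d_2-1$. The Gau\ss-Codazzi equations say that $d_1\le 2$, and the Euler-Lagrange equation says that $d_2\le 2$.
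\end{abstract}
\maketitle

\section{Introduction}

An immersed surface in $S^3$ is constrained Willmore if its energy $\int(H^2+1)dA$ is stationary among immersions of the same conformal type \cite{BoPetP}. Every conformally immersed torus has a spectral curve \cite{Ta,BLPP}, and Bohle \cite{B} proved that this curve has finite genus when the torus is constrained Willmore. More can be said if the torus is equivariant, that is, invariant under a $1$-parameter group of M\"obius transformations.

Equivariant examples go back to the tori of revolution of Langer and Singer \cite{LS}, the Hopf tori of Pinkall \cite{P} and the Willmore tori of Ferus and Pedit \cite{FP}. Heller \cite{H} showed that all equivariant constrained Willmore tori have spectral genus at most $3$ and sorted them by this genus, see Theorem \ref{main}. Her proof, the only one we know of, solves the Lax equation for a polynomial Killing field separately in each degree up to $4$. In degree $4$ this gives a nonlinear equation of fourth order, which is compared with the twice differentiated Euler-Lagrange equation. The converse is obtained by counting initial values.

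We avoid these computations by factoring the Killing field. The factors intertwine the Dirac operators at $a$ and at $-a$. Only intertwiners of degree at most $2$ have to be computed, and no derivative of the Hopf differential beyond the second occurs. All parts of the theorem are then read off from one formula, $p+1=d_1+d_2$.

The Dirac operator and the arithmetic genus are those of \cite{H}, but no result of that paper is used. Intertwiners are Darboux matrices in the sense of soliton theory \cite{C}, and the idea that a closed chain of Darboux transformations produces a finite gap operator is familiar from Veselov and Shabat \cite{VS}. The closest geometric use of it known to us is the description of discrete constrained elastic curves by products of quaternionic polynomials in \cite{HSS}. The auxiliary potentials $U_k$ below are those of Taimanov's Dirac operator for surfaces in $S^3$ \cite{Ta}, and our generators form a minimal basis in the sense of Forney \cite{F}.

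The second section collects the M\"obius invariants of an equivariant torus. In the third section we derive the Dirac operator and compare the genus $g$ of the spectral curve with the arithmetic genus $p$. The last section contains the degree formula and the classification. The bound $3$ holds for both $g$ and $p$, while the classification concerns $p$. In \cite{H} this is explicit for genus $2$ and $3$, and it is what the proof there uses for genus at most $1$. Example \ref{example} shows that $p$ cannot be replaced by $g$ in that case.

\section{Equivariant Tori and Their M\"obius Invariants}

Throughout, $S^3$ is the group of unit quaternions and $\C=\R+\R\ii\subset\H$. The symbols $\Re$ and $\Im$ are applied to complex numbers only.

\begin{Def}
A conformal immersion $f:\C/\Gamma\to S^3$ is an \emph{equivariant torus} if, in a suitable affine coordinate $z=x+\ii y$, we have $f(z+t)=M_tf(z)$ for a $1$-parameter group $M_t$ of M\"obius transformations.
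\end{Def}

A divergent sequence of M\"obius transformations has a subsequence which converges to a constant map away from one point. A sequence of translates of $f$, however, subconverges to a translate of $f$. Hence $\{M_t\}$ has compact closure and is conjugate into a maximal torus of $SO(4)$. So we may assume
\begin{equation}\label{normal}
f(x,y)=e^{\ii l_1x}f(0,y)e^{\ii l_2x},\qquad l_1,l_2\in\R.
\end{equation}

Write $|df|=\rho|dz|$, and let $\nu$ be the unit normal for which $(f,\nu,f_x,f_y)$ is positively oriented. Let $H$ be the mean curvature and $q=\II(\partial_z,\partial_z)/\rho$ the conformal Hopf differential. These functions, and also the Schwarzian derivative $c$ of \cite{BuPP}, depend only on $y$. A prime denotes $d/dy$. As in \cite{H}, the torus is \emph{isothermic} if $\mu q$ is real for some $\mu\in S^1$.

\subsection{The Euler-Lagrange Equation}

\begin{The}[\cite{BuPP}, Sections 3.3 and 3.4]\label{BuPP}
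The invariants of a conformal immersion $\C\to S^3$ satisfy the Gau\ss-Codazzi equations
$$\tfrac12c_{\bar z}=3\bar q_zq+\bar qq_z,\qquad \Im(q_{\bar z\bar z}+\tfrac12\bar cq)=0.$$
Every solution belongs to an immersion, which is unique up to M\"obius transformations. A torus is constrained Willmore if and only if $q_{\bar z\bar z}+\frac12\bar cq=\Re(\lambda q)$ for a constant $\lambda\in\C$.
\end{The}

Put $w=-2\bar c$ and rescale $\lambda$. For functions of $y$ alone the three equations become
\begin{align}
w'&=12\bar qq'+4q\bar q',\label{Gauss}\\
\Im(q''+wq)&=0,\label{Codazzi}\\
q''+wq&=\Re(\lambda q).\label{EL}
\end{align}

\begin{The}[\cite{R}, see also \cite{BuPP}, Section 3.4]\label{Richter}
An isothermic constrained Willmore torus has constant mean curvature in a space form (away from the ideal boundary in the hyperbolic case).
\end{The}

\subsection{Associated Family and Hopf Cylinders}

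If $(q,w,\lambda)$ solves \eqref{Gauss} and \eqref{EL}, then so does $(\mu q,\,w+\frac12(\bar\mu^2-1)\lambda,\,\bar\mu^2\lambda)$ for every $\mu\in S^1$. The corresponding immersions $f_\mu:\C\to S^3$ form the \emph{associated family} of $f$.

A \emph{Hopf cylinder} is the preimage under the Hopf fibration of a curve in the $2$-sphere of radius $\frac12$. By \cite{P} it has an isometric coordinate $\zeta$ whose horizontal lines are the fibers. In this coordinate its Hopf differential is $\pm\frac14(\kappa+2\ii)$, where the curvature $\kappa$ of the curve is an arbitrary function of $\Im\zeta$.

\begin{Lem}\label{Hopf}
A non-isothermic equivariant constrained Willmore torus is associated to a Hopf cylinder if and only if $\Im(\mu q)$ is constant for some $\mu\in S^1$.
\end{Lem}
\begin{proof}
Let $\Im(\mu q)$ be constant. The constant is not zero, so after rescaling $z$ and choosing the sign of $\mu$ there is a Hopf cylinder with Hopf differential $\mu q$. By \eqref{Gauss} its function $w$ differs from that of $f_\mu$ by a constant $b$, and \eqref{Codazzi} gives $\Im(b\mu q)=0$. Since $f$ is not isothermic, $b=0$. By Theorem \ref{BuPP} the two surfaces are M\"obius equivalent.

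Conversely, let $f_\mu$ be a Hopf cylinder up to a M\"obius transformation and a holomorphic change of coordinate $\zeta(z)$. The transformation rule of the Hopf differential gives $\mu q=\pm\frac14(\kappa+2\ii)\zeta_z^2/|\zeta_z|$. Thus the entire function $\zeta_z$ is bounded by $2\max|q|$ and is constant. Hence a constant nonzero multiple of $q$ has constant imaginary part.
\end{proof}

\section{The Spectral Curve of an Equivariant Torus}

We recall the definition of \cite{BLPP} in the affine chart $\H\subset\H P^1$. The holomorphic sections of the quaternionic line bundle of $f$ are the solutions $s:\C\to\H$ of
\begin{equation}\label{holo}
s_y=Ns_x,\qquad N=f_yf_x^{-1}.
\end{equation}
A nonzero solution has \emph{monodromy} $\chi:\Gamma\to\C_*$ if $s(z+\omega)=s(z)\chi(\omega)$ for all $\omega\in\Gamma$. By \cite{BLPP,BoPP} the monodromies which occur form an analytic curve. The space of solutions with a given monodromy has finite dimension, and at a generic point of the curve it has complex dimension $1$. The normalization of this curve is the \emph{spectral curve}, and its genus is denoted by $g$.

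\subsection{The Dirac Operator}

There are maps $A_1,A_2:\C\to S^3$, unique up to a common sign, with
$$(f,\ \nu,\ f_x/\rho,\ f_y/\rho)=A_1\,(1,\ \ii,\ \jj,\ \kk)\,\bar A_2.$$
Translations in $\Gamma$ can only change their sign, and \eqref{normal} gives $A_1=e^{\ii l_1x}A_1(0,y)$ and $A_2=e^{-\ii l_2x}A_2(0,y)$. So the imaginary quaternions $P_k=\bar A_k\partial_xA_k$ and $R_k=\bar A_k\partial_yA_k$ depend only on $y$ and satisfy
\begin{equation}\label{flat}
|P_k|=|l_k|,\qquad P_k'=[P_k,R_k].
\end{equation}

\begin{Lem}\label{frame}
With $\tau=\rho'/(2\rho)$ and $U_1=\bar U_2=\frac\rho2(H+\ii)$ we have
$$P_k=-\tau\ii-\ii(U_k+\bar q)\jj,\qquad R_k=(U_k-\bar q)\jj.$$
\end{Lem}
\begin{proof}
Differentiating $f$ and $\nu$ and using the Weingarten equations, we get
\begin{align*}
P_1-P_2&=\rho\jj,& P_1\ii-\ii P_2&=-(\rho H+2\bar q)\jj,\\
R_1-R_2&=\rho\kk,& R_1\ii-\ii R_2&=-(\rho H-2\bar q)\kk.
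\end{align*}
This determines the components in $\C\jj$ and shows that the $\ii$-components do not depend on $k$. The latter are $\langle f_{xx},f_y\rangle/(2\rho^2)=-\tau$ and $\langle f_{xy},f_y\rangle/(2\rho^2)=0$.
\end{proof}

Let $a$ be a variable which commutes with all quaternions and is fixed by conjugation. Put
$$L=a\ii+2\bar q\jj,\qquad L_k=a\ii-2U_k\jj,\qquad G_k=a+P_k.$$
By Lemma \ref{frame},
\begin{equation}\label{factor}
L=\ii G_k-R_k-\tau,\qquad L_k=G_k\ii-R_k-\tau.
\end{equation}

Since $N=A_1\ii\bar A_1$, the substitution $s=\sqrt\rho A_1\psi$ turns \eqref{holo} into
$$\psi_y=\ii\psi_x+(\ii P_1-R_1-\tau)\psi=\ii\psi_x+2\bar q\jj\psi.$$
For solutions of the form $\psi(y)e^{ax}$, $a\in\C$, this is the equation $\psi'=L\psi$. Here $\H=\C^2$ is a complex vector space by right multiplication, $a$ acts as a scalar, and quaternions act from the left as $2\times2$ matrices. In the basis $1,\jj\ii$ we obtain the operator of \cite{H},
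$$\partial_y-L=\partial_y+\begin{pmatrix}-\ii a&2\ii\bar q\\2\ii q&\ii a\end{pmatrix}.$$

\subsection{Polynomial Killing Fields}

By a \emph{polynomial} we mean a smooth map $y\mapsto Z(y)\in\H[a]$ of bounded degree. A \emph{real polynomial} is an element of $\R[a]$, independent of $y$.

\begin{Rem}\label{divide}
Let $Z'=KZ-ZL$ for polynomials $Z$ and $K$. If a real polynomial $\pi$ divides $Z$ for one value of $y$, then it does so for all $y$, because the remainder of $Z$ modulo $\pi$ solves a linear differential equation. The quotient $Z/\pi$ satisfies the same equation as $Z$.
\end{Rem}

\begin{Def}
A \emph{Killing field} is a polynomial $X=-\bar X$ with $X'=[L,X]$. The \emph{arithmetic spectral genus} $p$ is the least degree of a nonzero Killing field minus $1$. If there is none, then $p=\infty$.
\end{Def}

Let $X_na^n$ be the top term of a Killing field. The coefficient of $a^{n+1}$ in its equation shows $X_n\in\R\ii$. The coefficient of $a^n$ then shows $X_n'\in\C\jj$, so $X_n$ is constant. If $p<\infty$, we denote from now on by $X$ a Killing field of degree $p+1$ with leading coefficient $\ii$. Division with remainder shows that every Killing field is $hX$ for a real polynomial $h$. In particular $X$ is unique, hence invariant under $\Gamma$. By Remark \ref{divide} the matrix $X(a)$ vanishes for no $a\in\C$. Thus $X$ is the polynomial Killing field by which $p$ is defined in \cite{H}.

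\begin{Pro}\label{curve}
If $p<\infty$, then $g$ is the genus of the normalization of the curve $\eta^2=-|X|^2$. In particular $g\le p$.
\end{Pro}
\begin{proof}
The polynomial $|X|^2=X\bar X=\det X$ has degree $2p+2$ and does not depend on $y$. The matrix $X(a)$ acts on the solutions of $\psi'=L\psi$. It is nonzero and trace free, so each point $(a,\eta)$ of the curve determines one eigenline of solutions. This line is preserved by $\Gamma$, hence $\sqrt\rho A_1\psi(y)e^{ax}$ has a monodromy. We obtain a holomorphic map from our curve to the curve of monodromies.

This map is onto. Indeed, the functions $\psi(x,y)$ belonging to a given monodromy form a finite dimensional space on which $\partial_x$ acts. An eigenspace of $\partial_x$, with eigenvalue $a$ say, is preserved by $X(a)$ and contains an eigenvector of $X(a)$. The map is also injective over a generic monodromy, since different points $(a,\eta)$ give linearly independent solutions. So it identifies the two normalizations away from isolated points.
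\end{proof}

\section{Intertwiners and the Spectral Genus}

For a polynomial $Z$ put $Z^\sigma(a)=Z(-a)$.

\begin{Def}
An \emph{intertwiner} is a polynomial $S$ with $S'=L^\sigma S-SL$.
\end{Def}

The intertwiners form a module over $\R[a]$. The surface itself provides one of them.

\begin{Lem}\label{T}
The polynomial $T=G_2\,\jj\,G_1$ is an intertwiner with top term $\jj a^2$, and $|T|^2=(a^2+l_1^2)(a^2+l_2^2)$.
\end{Lem}
\begin{proof}
By \eqref{factor} and \eqref{flat}, $L_kG_k-G_kL=[P_k,R_k]=G_k'$. Conjugating this for $k=2$ and replacing $a$ by $-a$ gives $G_2'=L^\sigma G_2-G_2L_2^\sigma$. Since $L_2^\sigma\jj=\jj L_1$, the product rule yields $T'=L^\sigma T-TL$. Finally $|G_k|^2=a^2+l_k^2$ by \eqref{flat}.
\end{proof}

\subsection{Intertwiners of Low Degree}

Write $S=\alpha+\beta\ii+\gamma\jj$, where $\alpha,\beta$ have real coefficients and $\gamma$ has complex coefficients. Then $S$ is an intertwiner if and only if
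\begin{equation}\label{components}
\alpha'=2a\beta,\qquad \beta'=-2a\alpha+4\Im(q\gamma),\qquad \gamma'=-4\ii\bar q\beta.
\end{equation}
If $S$ has degree $d$, the first two equations show that $\alpha$ and $\beta$ have smaller degree. The third then shows that the top term of $S$ is $\mu\jj a^d$ with a constant $\mu\in\C$.

\begin{Def}
Let $\Lambda_d$ be the set of $\mu\in\C$ for which there is an intertwiner of the form $\mu\jj a^d+\text{lower terms}$. These sets are real subspaces with $\Lambda_d\subset\Lambda_{d+1}$. For $k=1,2$ let $d_k$ be the least $d$ with $\dim_\R\Lambda_d\ge k$, or $\infty$ if there is none.
\end{Def}

The system \eqref{components} is invariant under the involution $S\mapsto-\bar S^\sigma$, which multiplies $\mu\jj a^d$ by $(-1)^d$. By averaging, every $\mu\in\Lambda_d$ is therefore realized by an intertwiner with
\begin{equation}\label{parity}
S^\sigma=(-1)^{d+1}\bar S.
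\end{equation}
This means that $\beta$ and $\gamma$ have the parity of $d$ as functions of $a$, and $\alpha$ has the opposite parity.

\begin{Pro}\label{dictionary}
Let $f$ be an equivariant torus. Then $d_1\le2$, and
\begin{itemize}
\item $d_1=0$ if and only if $f$ is isothermic,
\item $d_1\le1$ if and only if $\Im(\mu q)$ is constant for some $\mu\in S^1$,
\item $d_2\le2$ if and only if $f$ is constrained Willmore.
\end{itemize}
\end{Pro}
\begin{proof}
Lemma \ref{T} shows $1\in\Lambda_2$, so $d_1\le2$. We now solve \eqref{components} under the condition \eqref{parity}, with $\mu\neq0$.

For $S=\mu\jj$ the system says $\Im(\mu q)=0$. For $S=\mu\jj a+\alpha_0$ it says $\alpha_0=2\Im(\mu q)$ and $\alpha_0'=0$. This proves the first two items.

For $S=\mu\jj a^2+\alpha_1a+\beta_0\ii+\gamma_0\jj$ it says $\alpha_1=2\Im(\mu q)$, $\beta_0=\Im(\mu q')$ and
$$\gamma_0'=-2\bar q(\mu q'-\bar\mu\bar q'),\qquad \Im(\mu q'')=4\Im(q\gamma_0).$$
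Substitute $\gamma_0=\mu|q|^2+\bar\mu\bar q^2-\frac14\mu\tilde w$. As $\mu q+\bar\mu\bar q$ is real, the last two equations become
$$\tilde w'=12\bar qq'+4q\bar q',\qquad \Im\big(\mu(q''+\tilde wq)\big)=0.$$
By \eqref{Gauss} the first one means $\tilde w=w-\lambda$ for a constant $\lambda$. Hence $\ii\in\Lambda_2$ if and only if $\Re(q''+wq)=\Re(\lambda q)$ for some $\lambda\in\C$. In view of \eqref{Codazzi} this is the Euler-Lagrange equation \eqref{EL}.
\end{proof}

\subsection{The Degree Formula}

The product rule shows two things. If $S$ is an intertwiner and $Y$ is a Killing field, then $SY$ is an intertwiner. If $S$ and $\tilde S$ are intertwiners, then
$$\{S,\tilde S\}=\bar S\tilde S-\overline{\tilde S}S$$
is a Killing field. This bracket is alternating and $\R[a]$-bilinear.

\begin{Pro}\label{formula}
Every equivariant torus satisfies $p+1=d_1+d_2$. Moreover, $d_1$ and $d_2$ are not both odd.
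\end{Pro}
\begin{proof}
If $p<\infty$, then $TX$ has leading coefficient $-\ii\jj$, so $d_2<\infty$. We may therefore assume $d_2<\infty$. Choose intertwiners $S_1,S_2$ which satisfy \eqref{parity} and have top terms $\mu_k\jj a^{d_k}$, with $\mu_1,\mu_2$ linearly independent over $\R$. They are independent over $\R[a]$. The top term of any intertwiner can be cancelled by a combination of them, so they form a basis of the module of intertwiners.

The Killing field $Y=\{S_1,S_2\}$ has degree $d_1+d_2$, with leading coefficient $\mu_1\bar\mu_2-\bar\mu_1\mu_2\ne0$. Thus $p<\infty$ and $Y=hX$ for a real polynomial $h$. We have to show that $h$ is constant.

Expanding $T$ and $TX$ in the basis, we see that $\{T,TX\}=2|T|^2X$ is a multiple of $Y$. So $h$ divides $|T|^2=(a^2+l_1^2)(a^2+l_2^2)$, and therefore $h^\sigma=\pm h$. Hence $h$ divides both $Y$ and $Y^\sigma$. Split $S_k=r_k+V_k$ into scalar and vector part. By \eqref{parity} we have $Y^\sigma=\pm\{\bar S_1,\bar S_2\}$, and so
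$$\tfrac12Y=r_1V_2-r_2V_1-V_1\times V_2,\qquad \pm\tfrac12Y^\sigma=r_1V_2-r_2V_1+V_1\times V_2.$$
Thus $h$ divides all $2\times2$ minors of the $4\times2$ matrix with columns $S_1,S_2$.

Suppose that $h$ has an irreducible factor $\pi$. Then at $y=0$ the columns are linearly dependent over the field $\R[a]/(\pi)$. So there are real polynomials $h_1,h_2$, not both divisible by $\pi$, such that $\pi$ divides $h_1S_1+h_2S_2$ at $y=0$. By Remark \ref{divide}, $(h_1S_1+h_2S_2)/\pi$ is an intertwiner. This is impossible, because $S_1,S_2$ is a basis. Hence $h$ is constant and $p+1=d_1+d_2$.

If $d_1$ and $d_2$ were both odd, then $S_1$ and $S_2$ would be real at $a=0$ by \eqref{parity}. Then $Y$ would vanish at $a=0$, but $X$ has no zeros.
\end{proof}

\subsection{Classification of Equivariant Constrained Willmore Tori}

\begin{The}[Heller \cite{H}]\label{main}
Let $f$ be an equivariant torus in $S^3$. If $f$ is constrained Willmore, then $g\le p\le3$. Moreover:
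\begin{itemize}
\item We have $p\le1$ if and only if $f$ is isothermic and constrained Willmore. In this case $f$ has constant mean curvature in a space form.
\item If $f$ is not isothermic, then $p=2$ if and only if $f$ is constrained Willmore and associated to a Hopf cylinder.
\item If $f$ is not isothermic and $p=3$, then $f$ is constrained Willmore.
\end{itemize}
\end{The}
\begin{proof}
We combine Propositions \ref{dictionary} and \ref{formula}. If $f$ is constrained Willmore, then $d_1\le d_2\le2$, so $p\le3$. Proposition \ref{curve} gives $g\le p$.

The pair $(d_1,d_2)=(1,1)$ does not occur. So $p\le1$ is equivalent to $d_1=0$ and $d_2\le2$, which says that $f$ is isothermic and constrained Willmore. The statement on the mean curvature is Theorem \ref{Richter}.

Now let $f$ be non-isothermic, so that $d_1\ge1$. Then $p=2$ is equivalent to $d_1=1$ and $d_2\le2$. By Lemma \ref{Hopf} this is the second item. If $p=3$, then $(d_1,d_2)=(2,2)$, since $(1,3)$ does not occur. Hence $f$ is constrained Willmore.
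\end{proof}

The following example is not needed for the proof. It makes explicit a remark in \cite{H} on dressed multiply covered circles. For the analogous plane curves see \cite{BLPT}.

\begin{Exa}\label{example}
There is a non-isothermic equivariant torus with $g=0$. Let $\theta'=2-\sqrt2\sin\theta$ and $v=1-\sqrt2\sin\theta$. Then $e^{\jj\theta}$ and $v$ have period $\sqrt2\pi$. Put $q=\frac12(v+\ii)$ and $n=a\ii-\kk$, so that $L=n+v\jj$. Since $n$ anticommutes with $\jj$, the polynomials $G=n-e^{\jj\theta}/\sqrt2$ and $L_0=n-\jj$ satisfy $G'=LG-GL_0$.

At $a=0$ we have $|L_0|=\sqrt2$, so the solution $\psi=G\exp(yL_0)/|G|$ of $\psi'=L\psi$ also has period $\sqrt2\pi$. Thus $\frac12\bar\psi\jj\psi$ is a closed unit speed curve in the sphere of radius $\frac12$, and its curvature is $\pm2v$. For a suitable orientation its Hopf torus has Hopf differential $\pm q$, and the sign does not affect $g$ or $p$. This torus is not isothermic, so $p\ge2$. The Killing field $GL_0\bar G$ has degree $3$. Hence $p=2$ and $|X|^2=(a^2+2)(a^2+\frac32)^2$, and Proposition \ref{curve} gives $g=0$.
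\end{Exa}

\end{document}
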